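\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage[margin=32mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{NaC}{Notation and Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcP}{\mathcal{P}}
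\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\D}{\mathrm{D}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\Dcoh}{Dcoh}
\DeclareMathOperator{\Dmod}{Dmod}

\title[A symmetric tilting bundle for the simple flop of type $D_4$]{Derived equivalence for the simple flop of type $D_4$ via a symmetric tilting bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short proof of Hara's theorem that the two sides of the local simple flop of type $D_4$ carry tilting bundles with the same endomorphism algebra, and so are derived equivalent compatibly with the push-forwards to the singularity.
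The proof uses one tilting bundle, which the flop preserves up to a twist.
It needs no computation on the blow-up, and no extension has to be shown to be non-split.
The application to K3 surfaces of degree $12$ is recovered as well.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background}

A flop changes a variety in codimension at least two without changing its canonical class.
Bondal and Orlov predicted that the derived category does not change either.

\begin{conj}[\cite{BO02}]
If smooth varieties $X_+$ and $X_-$ are related by a flop, then $\Db(\coh X_+) \simeq \Db(\coh X_-)$.
\end{conj}

Natural test cases are the \textit{simple flops}, which are resolved by one smooth blow-up on each side.
Kanemitsu \cite{Kan22} listed their known types, and Rampazzo and Zhang \cite{RZ26} have recently shown that the list is complete.
For type $D_4$ the conjecture was proved by Xie \cite{Xie24}.
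Hara \cite{Hara25} then obtained a finer statement for the canonical local model by constructing tilting bundles.
The purpose of this article is to give a simpler proof of that statement.

\subsection{The simple flop of type $D_4$ and the main result} \label{sect: flop}

Fix a non-degenerate quadratic form on $\C^8$.
Its isotropic $4$-spaces form two families $Z_{\pm} = \OG_{\pm}(4,8)$, each isomorphic to the smooth quadric $\Q^6$.
Write $\mcO(1)$ for the hyperplane bundle of this quadric and $\mcS_{\pm}$ for the universal subbundle, so that $\det \mcS_{\pm} \simeq \mcO(-2)$.
The canonical local model of the simple flop of type $D_4$ is the diagram
\[ \begin{tikzcd}[column sep=small]
X_+ \coloneqq \Tot_{Z_+}(\mcS_+^{\vee}(-2)) \arrow[rr, dashrightarrow] \arrow[rd, "f_+"'] & & X_- \coloneqq \Tot_{Z_-}(\mcS_-^{\vee}(-2)) \arrow[dl, "f_-"] \\
& \Spec R, &
\end{tikzcd} \]
where $R = H^0(\mcO_{X_+}) = H^0(\mcO_{X_-})$; the birational map is recalled in Section~\ref{sect: open}.

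\begin{thm}[{\cite[Theorems~1.2 and 4.12]{Hara25}}] \label{main thm}
There is an $R$-linear exact equivalence
\[ \Phi \colon \Db(\coh X_+) \xrightarrow{\sim} \Db(\coh X_-) \quad \text{with} \quad \RR(f_+)_* \simeq \RR(f_-)_* \circ \Phi. \]
It is induced by tilting bundles over $X_+$ and $X_-$ that have the structure sheaf as a direct summand and have isomorphic endomorphism $R$-algebras.
Moreover, $\Phi(\mcO_{X_+}(a)) \simeq \mcO_{X_-}(-a)$ for $-2 \leq a \leq 3$.
\end{thm}

The proof goes as follows.
The open subset $U$ shared by $X_+$ and $X_-$ maps to $\OG(3,8)$, so it carries the rank five universal quotient bundle.
The complement of $U$ has codimension four on both sides, so restriction to $U$ does not change $H^1$ of a vector bundle.
This shows at once that the quotient bundle extends to a vector bundle $\mcP_{\pm}$ over $X_{\pm}$.
Put
\begin{equation} \label{def of T}
\mcT_{\pm} \coloneqq \mcP_{\pm} \oplus \mcP_{\pm}(1) \oplus \bigoplus_{a=-2}^{3} \mcO_{X_{\pm}}(a).
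\end{equation}
The flop reverses the sign of a twist, and hence $\mcT_+$ and $\mcT_-(-1)$ agree over $U$.
In checking that $\mcT_{\pm}$ is tilting, the only groups not killed directly by the Borel--Bott--Weil theorem are $H^1$ of negative twists of $\mcP_{\pm}^{\vee}$.
Passing through $U$ turns them into $H^1$ of positive twists on the other side, and these vanish.

\subsection{Application to K3 surfaces of degree $12$}

A section of $\mcS_{\pm}(2)$ is the same as a fiberwise linear function on $X_{\pm}$.
Two sections $s_{\pm} \in H^0(\mcS_{\pm}(2))$ are said to correspond if they give the same element of $R$.
The bundle (\ref{def of T}) also serves for Hara's application to their zero loci.

\begin{cor}[{\cite[Corollary~1.4]{Hara25}}] \label{main cor}
For corresponding regular sections $s_{\pm}$, the possibly singular K3 surfaces $V(s_{\pm}) \subset Z_{\pm}$ satisfy $\Db(\coh V(s_+)) \simeq \Db(\coh V(s_-))$.
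\end{cor}

For general sections this equivalence goes back to \cite{IMOU20}.

\subsection{Comparison with previous works}

The strategy of matching tilting bundles over the common open subset is the one Segal used for type $C_2$ \cite{Seg16}, followed in \cite{Hara24, Hara25}.
The closest work is \cite{Hara25}, and two ingredients come from there.
One is the bundle $\mcP_{\pm}$, which Hara defines in a different way.
The other is the idea of moving an $\Ext^1$ group across the flop, which appears in the last step of the proof of \cite[Theorem~4.8]{Hara25}.
The generators $\mcO(-2), \dots, \mcO(3), \mcS_{\pm}^{\vee}, \mcS_{\pm}^{\vee}(1)$ over $Z_{\pm}$ that underlie (\ref{def of T}) form a variant of Kapranov's collection, also used in \cite[Proposition~2.1]{Xie24}.

The argument here is shorter than that of \cite{Hara25} for three reasons.
\begin{enumerate}
\item Hara pairs $\mcP_+$ with $\mcP_+^{\vee}(1)$.
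The flop turns the resulting bundle into one of a different shape, so two tilting theorems are needed \cite[Theorems~4.4 and 4.8]{Hara25}.
With the pair $\mcP_+, \mcP_+(1)$, one is enough.
The four families of Borel--Bott--Weil computations involving $\mcS_{\pm} \otimes \mcS_{\pm}$ or its dual disappear, and the other four take a few lines.
\item Hara defines $\mcP_+$ and $\mcP_-$ separately, as the unique non-split extensions of certain bundles.
They are matched by computing derived push-forwards from the blow-up and proving that the resulting sequences do not split \cite[Lemma~4.5 and Proposition~4.6]{Hara25}.
Here they agree over $U$ by definition.
\item In \cite{Hara25}, the vanishings for $\mcP_{\pm}^{\vee}(-2)$ and $\mcP_{\pm}^{\vee} \otimes \mcP_{\pm}$ use a lemma on non-split extensions, and the one for $\mcP_{\pm}^{\vee}(-3)$ uses a further computation on the blow-up.
Here the invariance of $H^1$ replaces both arguments.
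\end{enumerate}

Xie's proof \cite{Xie24} compares, by a sequence of mutations, two semiorthogonal decompositions of the blow-up with $24$ exceptional objects each.
The treatment of type $D_4$ in \cite{RZ26} builds on the same mutations.
That method also covers global and relative models, which are outside Theorem~\ref{main thm}, but it does not supply tilting bundles.
No result of \cite{Hara24, Hara25, RZ26, Xie24} is used in the proofs below.

\begin{NaC}
The base field is $\C$.
\begin{itemize}
\item $\Tot(\mcK) \coloneqq \Spec \Sym \mcK^{\vee}$, and $\pi_{\pm} \colon X_{\pm} \to Z_{\pm}$ is the projection.
\item $\mcO_{X_{\pm}}(a) \coloneqq \pi_{\pm}^*\mcO(a)$ and $\mcS_{X_{\pm}} \coloneqq \pi_{\pm}^*\mcS_{\pm}$.
\item A statement about $X$, $Z$, $\mcS$, $\mcP$, $\mcT$ without a sign is made for both signs.
\item A sheaf is called \textit{acyclic} if its cohomology vanishes in all degrees $i > 0$.
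\end{itemize}
\end{NaC}

\section{Preliminaries}

\subsection{Tilting bundles and local cohomology}

\begin{defi}
A vector bundle $\mcK$ over a variety $Y$ is \textit{tilting} if $\mcK^{\vee} \otimes \mcK$ is acyclic and $\mcK$ is a generator, that is, $\RHom_Y(\mcK, F) = 0$ implies $F = 0$ for $F \in \D(\Qcoh Y)$.
\end{defi}

Twisting by a line bundle preserves both conditions.
We use two standard facts.

\begin{prop}[{\cite[Theorem~7.6]{HV07}, \cite[Lemma~3.3]{TU10}}] \label{tilting equiv}
Let $Y$ be a smooth variety that is projective over an affine variety $\Spec S$, and $\mcK$ a tilting bundle over $Y$.
Then
\[ \RHom_Y(\mcK, -) \colon \Db(\coh Y) \to \Db(\modu \End_Y(\mcK)) \]
is an $S$-linear exact equivalence, where $\modu$ denotes finitely generated right modules.
\end{prop}

\begin{lem}[{\cite[\S 1 and Theorem~3.8]{Hart67}}] \label{depth}
Let $Y$ be a smooth variety, $Y^{\circ}$ an open subset whose complement has codimension $c$, and $\mcK$ a vector bundle over $Y$.
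Then the restriction $H^i(Y, \mcK) \to H^i(Y^{\circ}, \mcK)$ is bijective for $i \leq c-2$.
\end{lem}

\subsection{The common open subset} \label{sect: open}

Put $W = \OG(3,8)$.
An isotropic $3$-space lies in exactly one member of each family $Z_{\pm}$.
This defines maps $p_{\pm} \colon W \to Z_{\pm}$, and identifies $W$ with the $\PP^3$-bundle of hyperplanes in $\mcS_{\pm}$.
Since $\mcS_{\pm}^{\vee}(-2) \simeq \bigwedge^3 \mcS_{\pm}$, we have
\[ \textstyle X_{\pm} = \{ (S, \xi) \in Z_{\pm} \times \bigwedge^3 \C^8 \mid \xi \in \bigwedge^3 S \}. \]
A non-zero $\xi \in \bigwedge^3 S$ spans $\bigwedge^3 A$ for a unique hyperplane $A \subset S$.
Hence for both signs the complement of the zero-section in $X_{\pm}$ is
\[ \textstyle U \coloneqq \{ (A, \xi) \mid A \in W,\ 0 \neq \xi \in \bigwedge^3 A \}, \]
and this identification is the flop.
Let $q \colon U \to W$ be the projection, so that $\pi_{\pm}|_U = p_{\pm} \circ q$.

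The zero-sections have codimension four.
By Lemma~\ref{depth}, every vector bundle $\mcK$ over $X_{\pm}$ satisfies
\begin{equation} \label{restriction}
H^i(X_{\pm}, \mcK) \xrightarrow{\sim} H^i(U, \mcK|_U) \quad \text{for $i = 0, 1$.}
\end{equation}
In particular $R = H^0(\mcO_U)$.
Since $X_{\pm}$ is projective over the affine space $\bigwedge^3 \C^8$, the algebra $R$ is finitely generated and $f_{\pm}$ is projective.

\section{On type $D_4$ homogeneous varieties}

\subsection{Borel--Bott--Weil computations}

A reflection of $\C^8$ exchanges $(Z_+, \mcS_+)$ and $(Z_-, \mcS_-)$, so one computation covers both signs.
Let $e_1, \dots, e_4$ be the standard basis of $\Z^4$.
The positive roots of $\Spin(8)$ are $e_i \pm e_j$ for $i < j$, and their half sum is $\rho = (3,2,1,0)$.
For $\lambda = (\lambda_1 \geq \dots \geq \lambda_4) \in \Z^4$, let $\mcF_{\lambda}$ be the Schur functor of weight $\lambda$ applied to $\mcS^{\vee}$.
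Then $\mcF_{\lambda}(a)$ is the irreducible homogeneous bundle over $Z$ of weight $\omega = \lambda + \frac{a}{2}(1,1,1,1)$.
By the Borel--Bott--Weil theorem (\cite{Bott57}, \cite[Section~4.3]{Wey03}), it is acyclic if $\omega + \rho$ pairs positively with every positive root, or is orthogonal to some root.

For $i < j$, the pairing of $\omega + \rho$ with $e_i - e_j$ is positive.
Its pairing with $e_i + e_j$ is $n_{ij} + a$, where
\[ n_{ij} \coloneqq \lambda_i + \lambda_j + 8 - i - j. \]
The smallest of these six integers is $n_{34} = \lambda_3 + \lambda_4 + 1$.
Thus $\mcF_{\lambda}(a)$ is acyclic if $-a \leq n_{34}$ or if $-a$ is one of the $n_{ij}$.
This gives the following test.
\begin{itemize}
\item[$(\ast)$] If every integer $t$ with $n_{34} < t \leq m$ is one of the $n_{ij}$, then $\mcF_{\lambda}(a)$ is acyclic for all $a \geq -m$.
\end{itemize}

\begin{lem} \label{BBW}
The following bundles over $X$ are acyclic.
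\begin{enumerate}
\item[\rm (1)] $\mcO_X(a)$ for $a \geq -5$.
\item[\rm (2)] $\mcS_X^{\vee}(a)$ for $a \geq -3$.
\item[\rm (3)] $\mcS_X(a)$ for $a \geq 0$.
\item[\rm (4)] $\mcS_X \otimes \mcS_X^{\vee}(a)$ for $a \geq -1$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\pi_*\mcO_X = \bigoplus_{k \geq 0} \Sym^k(\mcS(2)) = \bigoplus_{k \geq 0} \mcF_{(k,k,k,0)}$.
By the projection formula, it suffices to apply $(\ast)$ to each summand $\mcF_{\lambda}$ of $\mcF_{(k,k,k,0)} \otimes \mcK$, where $\mcK = \mcO$, $\mcS^{\vee}$, $\mcS$, $\mcS \otimes \mcS^{\vee}$ and $m = 5, 3, 0, 1$, respectively.
The possible $\lambda$ are given by Pieri's rule.

(1) Here $\lambda = (k,k,k,0)$, and the $n_{ij}$ are
\[ k+1, \quad k+2, \quad k+3, \quad 2k+3, \quad 2k+4, \quad 2k+5. \]
They include every integer from $k+1$ to $5$: for $k \geq 2$ the first three suffice, and for $k = 0, 1$ the lists are $1,2,3,3,4,5$ and $2,3,4,5,6,7$.

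(2) Either $\lambda = (k+1,k,k,0)$, or $k \geq 1$ and $\lambda = (k,k,k,1)$.
In the first case $(n_{34}, n_{24}, n_{23}) = (k+1, k+2, 2k+3)$, and these include every integer from $k+1$ to $3$.
In the second case $n_{34} = k+2 \geq 3$.

(3) Here $\lambda = (k,k,k,0) - e_j$ for some $j$, so $n_{34} \geq k \geq 0$.

(4) Here $\lambda = (k,k,k,0) + e_i - e_j$ for some $i, j$, so $n_{34} \geq k$, which settles $k \geq 1$.
For $k = 0$, either $\lambda = 0$ and $n_{34} = 1$, or $\lambda = (1,0,0,-1)$ and $(n_{34}, n_{24}) = (0,1)$.
\end{proof}

\subsection{The key bundle over $\OG(3,8)$}

Let $\mcV \subset \mcO_W^{\oplus 8}$ be the universal subbundle, and put
\[ \mcE \coloneqq \mcO_W^{\oplus 8}/\mcV, \qquad \mcL_{\pm} \coloneqq p_{\pm}^*\mcS_{\pm}/\mcV. \]
The bundle $\mcE$ is isomorphic to the key bundle of \cite{Hara24, Hara25}, defined there as a fiber product.
The quadratic form gives the tautological sequence
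\begin{equation} \label{taut}
0 \to \mcS \to \mcO_Z^{\oplus 8} \to \mcS^{\vee} \to 0,
\end{equation}
and dividing the first two terms of its pull-back by $\mcV$ gives
\begin{equation} \label{key seq}
0 \to \mcL_{\pm} \to \mcE \to p_{\pm}^*\mcS_{\pm}^{\vee} \to 0.
\end{equation}
We also need the isomorphisms
\begin{equation} \label{det}
\mcL_{\pm} \otimes \det \mcV \simeq p_{\pm}^*\mcO(-2), \qquad \det \mcV \simeq p_+^*\mcO(-1) \otimes p_-^*\mcO(-1).
\end{equation}
Both sides of the first are $\det p_{\pm}^*\mcS_{\pm}$.
For the second, note that $\mcL_+$ and $\mcL_-$ are the two isotropic lines in the non-degenerate plane $\mcV^{\perp}/\mcV$, so they are dual to each other.
Multiplying the first isomorphisms for the two signs therefore gives the square of the second, and $\Pic W \simeq \Z^2$ has no torsion.

\subsection{An exceptional collection over $\OG_{\pm}(4,8)$}

Under $Z \simeq \Q^6$, the two spinor bundles are $\mcS$ and $\mcS^{\vee}(-1)$ (see \cite{Ott88}).
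Kapranov's theorem \cite{Kap88} says that $\mcS^{\vee}(-1), \mcS, \mcO, \mcO(1), \dots, \mcO(5)$ is a full exceptional collection.
It stays full when the last three terms are tensored by $\omega_Z = \mcO(-6)$ and moved to the front \cite{BK89}.
After a twist by $\mcO(1)$, this reads
\begin{equation} \label{exc coll}
\Db(\coh Z) = \left\langle \mcO(-2), \mcO(-1), \mcO, \mcS^{\vee}, \mcS(1), \mcO(1), \mcO(2), \mcO(3) \right\rangle.
\end{equation}

\section{Construction of the tilting bundle}

\subsection{Comparison of vector bundles}

\begin{prop} \label{compare}
The following hold.
\begin{enumerate}
\item[\rm (1)] $\mcO_{X_+}(a)|_U \simeq \mcO_{X_-}(-a)|_U$ for all $a \in \Z$.
\item[\rm (2)] There are vector bundles $\mcP_{\pm}$ over $X_{\pm}$ with $\mcP_{\pm}|_U \simeq q^*\mcE$ and exact sequences
\begin{equation} \label{def of P}
0 \to \mcO_{X_{\pm}}(-2) \to \mcP_{\pm} \to \mcS_{X_{\pm}}^{\vee} \to 0.
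\end{equation}
\item[\rm (3)] $H^1(X_+, \mcP_+^{\vee}(a)) \simeq H^1(X_-, \mcP_-^{\vee}(-a))$ for all $a \in \Z$.
\end{enumerate}
\end{prop}

\begin{proof}
The section $\xi$ trivialises $q^*\det \mcV$.
Hence (\ref{det}) gives (1), and also $q^*\mcL_{\pm} \simeq \mcO_{X_{\pm}}(-2)|_U$.
The pull-back of (\ref{key seq}) to $U$ is therefore an extension
\[ 0 \to \mcO_{X_{\pm}}(-2)|_U \to q^*\mcE \to \mcS_{X_{\pm}}^{\vee}|_U \to 0. \]
Its class lies in $H^1(U, \mcS_{X_{\pm}}(-2)|_U)$.
By (\ref{restriction}), it is the restriction of a class in $H^1(X_{\pm}, \mcS_{X_{\pm}}(-2))$.
Define (\ref{def of P}) to be the corresponding extension; this proves (2).
By (1) and (2), the two bundles in (3) are isomorphic over $U$, so (3) follows from (\ref{restriction}).
\end{proof}

\subsection{The tilting bundle}

\begin{prop} \label{vanishing}
The following bundles over $X$ are acyclic.
\begin{enumerate}
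\item[\rm (1)] $\mcP(a)$ for $a \geq -3$.
\item[\rm (2)] $\mcP^{\vee}(a)$ for $a \geq -3$.
\item[\rm (3)] $\mcP^{\vee} \otimes \mcP(a)$ for $a \geq -1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By (\ref{def of P}), $\mcP(a)$ is an extension of $\mcS_X^{\vee}(a)$ by $\mcO_X(a-2)$.
Both are acyclic by Lemma~\ref{BBW}~(1) and (2).

(2) The dual of (\ref{def of P}) gives
\begin{equation} \label{def of Pv}
0 \to \mcS_X(a) \to \mcP^{\vee}(a) \to \mcO_X(a+2) \to 0.
\end{equation}
For $a \geq 0$, the claim follows from Lemma~\ref{BBW}~(1) and (3), on both sides of the flop.
Let $-3 \leq a < 0$.
Then $H^1(X, \mcP^{\vee}(a)) = 0$ by Proposition~\ref{compare}~(3) and the case just proved.
For $i \geq 2$, the pull-back of (\ref{taut}) and Lemma~\ref{BBW}~(1) and (2) give
\[ H^i(X, \mcS_X(a)) \simeq H^{i-1}(X, \mcS_X^{\vee}(a)) = 0. \]
As $\mcO_X(a+2)$ is acyclic, (\ref{def of Pv}) yields $H^i(X, \mcP^{\vee}(a)) = 0$.

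(3) Apply (\ref{def of P}) to the second factor, and then (\ref{def of Pv}) to the quotient $\mcP^{\vee} \otimes \mcS_X^{\vee}(a)$.
This filters $\mcP^{\vee} \otimes \mcP(a)$ with graded pieces
\[ \mcP^{\vee}(a-2), \qquad \mcS_X \otimes \mcS_X^{\vee}(a), \qquad \mcS_X^{\vee}(a+2). \]
For $a \geq -1$, the first is acyclic by (2), and the others by Lemma~\ref{BBW}~(4) and (2).
\end{proof}

\begin{thm} \label{thm tilting}
The bundle $\mcT = \mcP \oplus \mcP(1) \oplus \bigoplus_{a=-2}^{3} \mcO_X(a)$ is a tilting bundle over $X$.
\end{thm}

\begin{proof}
The bundle $\mcT^{\vee} \otimes \mcT$ is a direct sum of bundles of the form
\[ \mcO_X(a) \ \ (|a| \leq 5), \qquad \mcP(a) \text{ and } \mcP^{\vee}(a) \ \ (|a| \leq 3), \qquad \mcP^{\vee} \otimes \mcP(a) \ \ (|a| \leq 1). \]
It is acyclic by Lemma~\ref{BBW}~(1) and Proposition~\ref{vanishing}.

Suppose that $\RHom_X(\mcT, F) = 0$ for some $F \in \D(\Qcoh X)$.
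The objects $G \in \Db(\coh Z)$ with
\[ \RHom_Z(G, \RR\pi_*F) \simeq \RHom_X(\pi^*G, F) = 0 \]
form a triangulated subcategory containing $\mcO(-2), \dots, \mcO(3)$.
It contains $\mcS^{\vee}$ and $\mcS^{\vee}(1)$, by (\ref{def of P}) and its twist by $\mcO_X(1)$.
It then contains $\mcS(1)$ by (\ref{taut}), so it is all of $\Db(\coh Z)$ by (\ref{exc coll}).
Hence $\RR\pi_*F = 0$, and $F = 0$ because $\pi$ is affine.
\end{proof}

\subsection{Derived equivalence}

\begin{proof}[Proof of Theorem~\ref{main thm}]
By Theorem~\ref{thm tilting}, the bundles
\[ \mcT_+ = \mcP_+ \oplus \mcP_+(1) \oplus \bigoplus_{a=-2}^{3} \mcO_{X_+}(a), \qquad
\mcT_-(-1) = \mcP_- \oplus \mcP_-(-1) \oplus \bigoplus_{a=-2}^{3} \mcO_{X_-}(-a) \]
are tilting.
By Proposition~\ref{compare}, they are isomorphic over $U$, summand by summand in the order written.
Thus (\ref{restriction}) for $i = 0$ identifies both endomorphism $R$-algebras with $\Lambda \coloneqq \End_U(\mcT_+|_U)$.
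Proposition~\ref{tilting equiv} gives $R$-linear exact equivalences
\[ \Psi_+ \coloneqq \RHom_{X_+}(\mcT_+, -), \qquad \Psi_- \coloneqq \RHom_{X_-}(\mcT_-(-1), -) \]
from $\Db(\coh X_{\pm})$ to $\Db(\modu \Lambda)$.
Put $\Phi \coloneqq \Psi_-^{-1} \circ \Psi_+$.

For $-2 \leq a \leq 3$, the summands $\mcO_{X_+}(a)$ and $\mcO_{X_-}(-a)$ define the same idempotent $\varepsilon_a \in \Lambda$.
Both are sent to the module $\varepsilon_a\Lambda$, so $\Phi(\mcO_{X_+}(a)) \simeq \mcO_{X_-}(-a)$.
Finally, as functors to $\Db(\modu R) = \Db(\coh \Spec R)$,
\[ \RR(f_{\pm})_* \simeq \RHom_{X_{\pm}}(\mcO_{X_{\pm}}, -) \simeq \Psi_{\pm}(-)\,\varepsilon_0. \]
Since $\Psi_- \circ \Phi \simeq \Psi_+$, it follows that $\RR(f_-)_* \circ \Phi \simeq \RR(f_+)_*$.
\end{proof}

\begin{rem}
The sequence (\ref{def of P}) is indeed non-split: otherwise $\mcS_X(-2)$, which has non-zero $H^1$ \cite[Lemma~4.1]{Hara25}, would be a summand of the acyclic bundle $\mcP^{\vee}(-2)$.
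So $\mcP$ is the bundle of \cite[Definition~4.2]{Hara25}.
This identification played no part in the proof.
\end{rem}

\section{Application to K3 surfaces}

The deduction of Corollary~\ref{main cor} follows \cite[Section~5]{Hara25}.
It rests on the results below about derived factorization categories.

\begin{thm} \label{factorization}
Let $s$ be a regular section of a vector bundle $\mcK$ over a smooth projective variety.
Let $\Gm$ scale the fibers of $Y = \Tot(\mcK^{\vee})$, and let $Q_s \in H^0(\mcO_Y)$ be the fiberwise linear function given by $s$.
\begin{enumerate}
\item[\rm (1)] {\rm (\cite{Isik13, Shi12, Hir17})} $\Db(\coh V(s)) \simeq \Dcoh_{\Gm}(Y, Q_s)$.
\item[\rm (2)] {\rm (\cite{Hir21})} If $Y$ is projective over $\Spec H^0(\mcO_Y)$ and has a $\Gm$-equivariant tilting bundle with endomorphism algebra $\Gamma$, then $\Dcoh_{\Gm}(Y, Q_s) \simeq \Dmod_{\Gm}(\Gamma, Q_s)$.
\end{enumerate}
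\end{thm}

The last category is defined in terms of the graded algebra $\Gamma$ and its central element $Q_s$ alone.

\begin{proof}[Proof of Corollary~\ref{main cor}]
The group $\Gm$ acts on $X_{\pm}$ and $U$ by scaling $\xi$, and $q$ is invariant.
By construction $\mcT_+|_U \simeq q^*\mcG$ for a vector bundle $\mcG$ over $W$, so it is $\Gm$-equivariant.
The bundles $\mcT_+$ and $\mcT_-(-1)$ are the direct images of $q^*\mcG$ under the inclusions $U \subset X_{\pm}$, whose complements have codimension four.
Hence they are equivariant too, and both endomorphism algebras equal $\Lambda = \End_U(q^*\mcG)$ as graded $R$-algebras.
The sections $s_{\pm}$ give the same element $Q \in R$, so Theorem~\ref{factorization} yields
\[ \Db(\coh V(s_+)) \simeq \Dmod_{\Gm}(\Lambda, Q) \simeq \Db(\coh V(s_-)). \qedhere \]
\end{proof}

\end{document}
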